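# A short Lagrangian proof of the flow theorem for vector fields with subexponentially integrable divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clop, Jiang, Mateu and Orobitg proved that a $W^{1,1}$ vector field with divergence in $\mathrm{Exp}(L/\log L)$ and moderate growth generates a unique flow leaving the Gaussian measure quasi-invariant. We give a short, self-contained proof. It rests on two inequalities for individual trajectories and uses no transport equation, commutator estimate, maximal function or Orlicz duality. The same proof lowers the constant $16e^2$ in the integrability exponent of the densities to $1$, which is optimal. It also shows that the growth condition can be replaced by integrability.

## 1. Introduction

### 1.1 The theorem

Let $\gamma(x)=(2\pi)^{-n/2}e^{-|x|^2/2}$ and $\mu=\gamma\,dx$. As in [CJMO1], put
$$\log^+u=\max\{1,\log u\},\qquad P(u)=e^{u/\log^+u}-1,\qquad \Phi_\alpha(u)=u\,e^{(\log^+u)^\alpha}.$$
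Let $b\in L^1(0,T;W^{1,1}_{\rm loc}(\mathbb R^n;\mathbb R^n))$ be a Borel vector field. Let $D$ be a Borel representative of
$$\operatorname{div}_\mu b=\operatorname{div}b-x\cdot b=\gamma^{-1}\operatorname{div}(\gamma b),$$
and put
$$\beta(t)=\|D(t,\cdot)\|_{\mathrm{Exp}_\mu(L/\log L)}=\inf\Big\{\lambda>0:\int P\big(|D(t,\cdot)|/\lambda\big)\,d\mu\le1\Big\}.$$
The hypotheses are
$$\frac{|b(t,x)|}{1+|x|\log^+|x|}\in L^1(0,T;L^\infty),\tag{H1}$$
$$\beta\in L^1(0,T).\tag{H2}$$

A Borel map $X(s,t,x)$ is a *forward flow* if, for every $s$ and a.e. $x$, the curve $X(s,\cdot,x)$ is an absolutely continuous solution of $\xi'(r)=b(r,\xi(r))$ on $[s,T]$ with $\xi(s)=x$. A Borel map $\tilde X(s,t,x)$ is a *backward flow* if, for every $t$ and a.e. $x$, the curve $\tilde X(\cdot,t,x)$ is such a solution on $[0,t]$ with $\xi(t)=x$.

**Theorem.** *Assume* (H1) *and* (H2).

**(a)** *There are a forward flow $X$ and a backward flow $\tilde X$ with the following properties for all $0\le s\le t\le T$.*

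(i) *$X(s,t,\tilde X(s,t,x))=\tilde X(s,t,X(s,t,x))=x$ for a.e. $x$.*

(ii) *The image measures of $\mu$ are*
$$X(s,t,\cdot)_\#\mu=\exp\Big(-\int_s^tD(r,\tilde X(r,t,\cdot))\,dr\Big)\mu,\qquad \tilde X(s,t,\cdot)_\#\mu=\exp\Big(\int_s^tD(r,X(s,r,\cdot))\,dr\Big)\mu .$$

(iii) *Both densities belong to $L^{\Phi_\alpha}(\mu)$ whenever $0<\alpha<\exp\big(-\int_s^t\beta\big)$.*

*Properties* (i) *and* (ii) *determine the two flows uniquely, up to a null set of starting points for each starting time.*

**(b)** *The flows are regular: $X(s,t,\cdot)_\#dx\ll dx$ and $\tilde X(s,t,\cdot)_\#dx\ll dx$. They have the semigroup structure: for $r\le s\le t$ and a.e. $x$,*
$$X(s,t,X(r,s,x))=X(r,t,x),\qquad \tilde X(r,s,\tilde X(s,t,x))=\tilde X(r,t,x).$$

### 1.2 Previous results

With the smaller range $\alpha<\exp(-16e^2\int_s^t\beta)$ in (iii), this is the Main Theorem of Clop, Jiang, Mateu and Orobitg [CJMO1]. Earlier results required bounded divergence [DL] or exponentially integrable divergence [De, CC, AF].

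The proof in [CJMO1] goes through the transport equation. It needs DiPerna–Lions renormalization and a triple-logarithmic stability estimate, for whose proof it refers to the method of [CJMO2]. That estimate is applied to dyadic level sets of the density. The flow is then built by weak compactness, and the inverse, the density formula, the semigroup law and regularity are established separately.

I know of no other proof of the full theorem. Colombo, Crippa and Spirito [CCS] gave another approach to uniqueness for the associated PDE. Ambrosio, Nicolussi Golo and Serra Cassano [ANS] adapted [CJMO1] to fields whose whole gradient is subexponentially integrable. Direct Lagrangian arguments are known for flows with bounded densities [HLL, CDL, J, BC], and for $W^{1,q}$ fields, $q>1$, with exponentially integrable divergence [FLT].

### 1.3 What is new

The main contribution is the proof in Sections 2–5. It has three ingredients.

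1. **One differential inequality along a trajectory** controls $\int|D|\,dt$ (Lemma 1). It replaces the transport estimate, the Orlicz duality and the dyadic decomposition.
2. **One inequality between two arbitrary curves** (Lemma 2) gives both the convergence of the approximate flows and uniqueness. Unbounded densities cause no difficulty, because we discard the few trajectories on which $\int|D|\,dt$ is large.
3. **One identity between measures on $\mathbb R^{2n}$**, formula (12), gives (i), (ii) and (b) at once.

There are also two improvements of the statement. The constant $1$ in (iii) is optimal, and (H1) can be weakened to $b\in L^1(dt\otimes\mu)$. Both facts are proved in Section 6, which the proof of the Theorem does not use.

Several ideas are borrowed. The logarithmic distance in Lemma 2 comes from Crippa and De Lellis [CDL], following [ALM]. Jabin [J] observed that a bound $o(\log\frac1\delta)$ suffices and holds in $W^{1,1}$; see [BC, CJ] for related splittings and kernels. Lemma 2 is an elementary version of that idea. Ornstein–Uhlenbeck smoothing is used as in [CC, AF, CJMO1]. Estimating a Jacobian through its own change of variables formula goes back to Cruzeiro [Cr].

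Apart from the basic convergence and density theorems of integration theory, we use only three textbook facts:

- the classical theory of ODEs that are smooth in $x$ and integrable in $t$, including Liouville's formula;
- the inequality $\|f(\cdot+h)-f\|_{L^1}\le|h|\,\|\nabla f\|_{L^1}$ for $f\in W^{1,1}(\mathbb R^n)$;
- the Vitali–Carathéodory theorem [R, Theorem 2.25]: for a finite Borel measure on Euclidean space, an integrable $f\ge0$ has lower semicontinuous majorants whose integrals are arbitrarily close to that of $f$.

**Notation.** $B_R$ is the closed ball of radius $R$ about $0$. For $f$ defined on $[0,T]\times\mathbb R^n$ we write
$$\|f\|=\int_0^T\!\!\int|f|\,d\mu\,dt.$$

## 2. Smooth approximation

Since $P$ is not convex, we work with
$$\Psi(u)=e^{u/\log u}\quad(u\ge e),\qquad\Psi(u)=e^e\quad(0\le u\le e).$$
This function is nondecreasing and convex. Indeed $\Psi'(e)=0$, and for $l=\log u>1$ we have $\Psi''/\Psi=\big(u(l-1)^2-l(l-2)\big)/(ul^4)>0$.

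Since $\Psi\le e^e+P$, we have $\int\Psi(|D(t,\cdot)|/\beta(t))\,d\mu\le17$ for a.e. $t$, with the convention $0/0=0$. Hence $\|D\|<\infty$ by (H2). Also $\|b\|<\infty$ by (H1).

Take $\rho_k\in(0,1)$ with $\rho_k\to1$, and put $\sigma_k=(1-\rho_k^2)^{1/2}$. The Ornstein–Uhlenbeck operators are
$$S_kf(x)=\int f(\rho_kx+\sigma_ky)\,d\mu(y)=\frac1{\gamma(x)}\int\sigma_k^{-n}\gamma\Big(\frac{x-\rho_ky}{\sigma_k}\Big)f(y)\gamma(y)\,dy .$$
They are averaging operators that preserve $\mu$, so they are contractions of $L^1(\mu)$. We have $S_kf\to f$ in $L^1(\mu)$ for bounded continuous $f$, and hence for all $f\in L^1(\mu)$. Set
$$b_k=\rho_kS_kb,\qquad D_k=S_kD.$$

The second formula for $S_k$ shows that $b_k\in L^1(0,T;C^2(B_R))$ for every $R$. Integrating by parts in that formula gives $\operatorname{div}_\mu b_k=D_k$. This is legitimate because $\gamma b$ and $\operatorname{div}(\gamma b)=\gamma D$ are integrable on $\mathbb R^n$ for a.e. $t$. By dominated convergence and Jensen's inequality,
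$$\|b_k\|\le\|b\|,\qquad\|b_k-b\|+\|D_k-D\|\to0,\qquad\int\Psi\Big(\frac{|D_k(t,\cdot)|}{\beta(t)}\Big)d\mu\le17 .\tag{1}$$

The weight $w(x)=1+|x|\log^+|x|$ satisfies $w(\rho_kx+\sigma_ky)\le C(w(x)+w(y))$, so $b_k$ satisfies (H1). As $\int^\infty dr/(r\log r)=\infty$, the trajectories of $b_k$ do not blow up.

For $s,t\in[0,T]$, **in either order**, let $Z^k_{s,t}(x)$ be the position at time $t$ of the trajectory of $b_k$ that is at $x$ at time $s$. Put
$$J^k_{s,t}(x)=\exp\int_s^tD_k(r,Z^k_{s,r}(x))\,dr .$$
The maps $Z^k_{s,t}$ are diffeomorphisms, and Liouville's formula says that $J^k_{s,t}=\gamma(Z^k_{s,t})\det\nabla Z^k_{s,t}/\gamma$. Thus, for all $r,s,t$ and all Borel $f\ge0$,
$$Z^k_{t,r}\circ Z^k_{s,t}=Z^k_{s,r},\qquad\int f(Z^k_{s,t})\,J^k_{s,t}\,d\mu=\int f\,d\mu .\tag{2}$$

## 3. The divergence along one trajectory

**Lemma 1.** *There is a constant $C_0$ such that, for all $k$ and $s$,*
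$$\int\!\!\int_0^T|D_k(r,Z^k_{s,r})|\,dr\,d\mu\le C_0.\tag{3}$$
*Moreover, for all $s,t\in[0,T]$ and $0<\alpha<\exp(-|\int_s^t\beta|)$,*
$$\sup_k\int\Phi_\alpha(J^k_{t,s})\,d\mu<\infty.\tag{4}$$

*Proof.* Fix $\kappa>0$ and let $c=1+2\kappa$. There is $a_0=a_0(\kappa)\ge1$ such that
$$u\le c\,a\log a+e^{-(1+\kappa)a}\,\Psi(u)\qquad\text{for all }u\ge0,\ a\ge a_0 .\tag{5}$$
Indeed, $\log(\Psi(u)/u)=u/\log u-\log u$ is increasing for large $u$, and its value at $u=ca\log a$ is $(c+o(1))a$ as $a\to\infty$. So $\Psi(u)/u\ge e^{(1+\kappa)a}$ whenever $a$ is large and $u\ge ca\log a$.

We treat times $t\ge s$; times $t\le s$ are handled by reversing time. Along the trajectory starting from $x$, define
$$u(t)=\frac{|D_k(t,Z^k_{s,t}(x))|}{\beta(t)},\qquad a(t)=a_0+\int_s^t|D_k(r,Z^k_{s,r}(x))|\,dr,$$
$$\theta(t)=\exp\Big(-c\int_s^t\beta\Big),\qquad H(t)=\exp\big(\kappa\,a(t)^{\theta(t)}\big).$$
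Then $a'=\beta u$ and $\theta'=-c\beta\theta$. We also have $\theta a^{\theta-1}\le1$, $H\le e^{\kappa a}$ and $e^{-a}\le J^k_{s,t}$. So (5) gives, for a.e. $t$,
$$H'=\kappa\beta\,\theta a^{\theta-1}H\,(u-ca\log a)\ \le\ \kappa\beta\,e^{-a}\,\Psi(u)\ \le\ \kappa\beta\,\Psi(u)\,J^k_{s,t}.\tag{6}$$
By (2) and (1), $\int\Psi(u)J^k_{s,t}\,d\mu\le17$. Integrating (6) in $t$ and $x$ therefore gives
$$\int\exp\big(\kappa\,a(t)^{\theta(t)}\big)\,d\mu\le e^{\kappa a_0}+17\kappa\int_0^T\beta .\tag{7}$$

Take $\kappa=1$ and $t=T$. Since $\theta(T)\ge\exp(-3\int_0^T\beta)>0$, (7) bounds $\int a(T)\,d\mu$ independently of $k$ and $s$. Together with the time-reversed bound, this proves (3).

For (4), choose $\kappa$ so small that $\alpha<\theta(t)$. By (2) and the identity $J^k_{t,s}\circ Z^k_{s,t}=1/J^k_{s,t}$,
$$\int\Phi_\alpha(J^k_{t,s})\,d\mu=\int\Phi_\alpha(1/J^k_{s,t})\,J^k_{s,t}\,d\mu\le\int\exp\big(a(t)^\alpha\big)\,d\mu .$$
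By (7), the right side is bounded independently of $k$. ∎

## 4. The distance between two curves

This section uses only the assumption $b\in L^1(0,T;W^{1,1}_{\rm loc})$.

**Lemma 2.** *Given $R,\eta>0$, there are a constant $M$ and a Borel function $G:[0,T]\times\mathbb R^n\to[0,\infty]$ with $\|G\|\le\eta$ and the following property. If $I\subset[0,T]$ is an interval and $\xi,\zeta:I\to B_R$ are absolutely continuous curves that agree at some time, then*
$$\sup_I|\xi-\zeta|\le E(\xi)+E(\zeta),\qquad\text{where}\quad E(\xi)=\int_I\Big(G(r,\xi)+M\,|\xi'-b(r,\xi)|\Big)dr .$$

*Proof.* Let $\varepsilon,\delta>0$, and put $\ell=\log(1+2R/\delta)$. Take $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $B_R$. By mollifying in $(t,x)$, write
$$\chi b=\varphi+f,\qquad\varphi\in C_c^\infty(\mathbb R^{1+n};\mathbb R^n),\qquad\int_0^T\!\!\int|\nabla_xf|\,dx\,dt\le\varepsilon .$$
Let $\Lambda$ be the Lipschitz constant of $\varphi$; it does not depend on $\delta$. With $v=2^{-n}|B_1|$, define
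$$g(t,x)=\frac1v\int_{|h|\le2R}\frac{|f(t,x+h)-f(t,x)|}{|h|^n(\delta+|h|)}\,dh .$$
The translation inequality gives
$$\|g\|\le\int_0^T\!\!\int g\,dx\,dt\le\frac\varepsilon v\int_{|h|\le2R}\frac{|h|^{1-n}}{\delta+|h|}\,dh=n2^n\varepsilon\,\ell .$$

Let $x,y\in B_R$ with $d=|x-y|>0$. The ball having the segment $[x,y]$ as a diameter has volume $vd^n$, and each of its points $z$ is within distance $d$ of both $x$ and $y$. Average the inequality
$$|f(t,x)-f(t,y)|\le|f(t,z)-f(t,x)|+|f(t,z)-f(t,y)|$$
over this ball and divide by $\delta+d$. The right side becomes at most $g(t,x)+g(t,y)$. Hence, for **all** $x,y\in B_R$,
$$\frac{|b(t,x)-b(t,y)|}{\delta+|x-y|}\le\Lambda+g(t,x)+g(t,y).$$

It follows that, a.e. on $I$,
$$\Big|\frac d{dt}\log\Big(1+\frac{|\xi-\zeta|}\delta\Big)\Big|\le\Lambda+g(t,\xi)+g(t,\zeta)+\frac{|\xi'-b(t,\xi)|+|\zeta'-b(t,\zeta)|}\delta .$$
Integrate from the time at which the curves agree. By concavity, $d\le(2R/\ell)\log(1+d/\delta)$ for $0\le d\le2R$. This gives the asserted inequality with
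$$G=\frac{2R}\ell(\Lambda+g),\qquad M=\frac{2R}{\ell\delta}.$$
Finally, $\|G\|\le2R\,(T\Lambda/\ell+n2^n\varepsilon)$. This is at most $\eta$ if we choose first $\varepsilon$ and then $\delta$ small enough. ∎

## 5. Proof of the Theorem

For a Borel family of curves $Y=(Y_r(x))_{r\in I}$, indexed by $x\in\mathbb R^n$, and a Borel function $f$, put
$$N(f;Y)=\int\min\Big\{1,\int_I|f(r,Y_r(x))|\,dr\Big\}\,d\mu(x).$$
Suppose that some measurable, a.e. finite function $A\ge0$ satisfies
$$(Y_r)_\#(e^{-A}\mu)\le\mu\qquad\text{for all }r\in I.\tag{8}$$
Treating the sets $\{A>\lambda\}$ and $\{A\le\lambda\}$ separately, we get
$$N(f;Y)\le\mu\{A>\lambda\}+e^\lambda\|f\|\qquad\text{for all }\lambda>0.\tag{9}$$
By (2), the family $Z^k_s=(Z^k_{s,r})_{r\in[0,T]}$ satisfies (8) with $A=\int_0^T|D_k(r,Z^k_{s,r})|\,dr$. So (3) gives, for all $k$ and $s$,
$$N(f;Z^k_s)\le\omega(\|f\|),\qquad\omega(\varepsilon):=\inf_{\lambda>0}\Big(\frac{C_0}\lambda+e^\lambda\varepsilon\Big).\tag{10}$$
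The function $\omega$ is nondecreasing and right-continuous, and $\omega(0)=0$.

### Step 1. The approximate flows converge

A curve that starts in $B_{R/2}$ and leaves $B_R$ has length at least $R/2$. So (10), applied to $f=2b_k/R$, gives
$$\mu\Big\{\sup_t|Z^k_{s,t}|>R\Big\}\le\tau(R):=\mu(\mathbb R^n\setminus B_{R/2})+\omega(2\|b\|/R),$$
and $\tau(R)\to0$ as $R\to\infty$.

Apply Lemma 2 to the curves $Z^j_{s,\cdot}(x)$ and $Z^k_{s,\cdot}(x)$ whenever both stay in $B_R$. Then apply (10) to $G+M|b_j-b|$ and to $G+M|b_k-b|$. We obtain
$$\Delta_{jk}:=\sup_s\int\min\Big\{1,\sup_t|Z^j_{s,t}-Z^k_{s,t}|\Big\}d\mu\le2\tau(R)+\omega\big(\eta+M\|b_j-b\|\big)+\omega\big(\eta+M\|b_k-b\|\big).$$
Let $j,k\to\infty$, then $\eta\to0$, then $R\to\infty$. This shows that $\Delta_{jk}\to0$.

Pass to a subsequence with $\sum_k\Delta_{k,k+1}<\infty$. Then, for every $s$ and a.e. $x$, the sequence $Z^k_{s,t}(x)$ converges uniformly in $t$. Define $Z_{s,t}(x)=\lim_kZ^k_{s,t}(x)$ where the limit exists, and $Z_{s,t}(x)=x$ elsewhere. This map is Borel in $(s,t,x)$, and $Z_{s,s}(x)=x$. Set
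$$X(s,t,x)=Z_{s,t}(x),\qquad\tilde X(s,t,x)=Z_{t,s}(x).$$

### Step 2. The equation and the Jacobians pass to the limit

Fix $s$. The bound (10) also holds for $Z_s=(Z_{s,r})_{r\in[0,T]}$. For lower semicontinuous $f\ge0$ this follows from Fatou's lemma. For any integrable $f$ it then follows by taking lower semicontinuous majorants of $|f|$.

Let $(f_k,f)$ be either $(b_k,b)$ or $(D_k,D)$. We claim that
$$F_k:=\int_0^T|f_k(r,Z^k_{s,r})-f(r,Z_{s,r})|\,dr\longrightarrow0\quad\text{in }\mu\text{-measure}.\tag{11}$$
If $\varphi$ is continuous with compact support, then $\int_0^T|\varphi(r,Z^k_{s,r})-\varphi(r,Z_{s,r})|\,dr\to0$ a.e. Therefore
$$\limsup_k\int\min\{1,F_k\}\,d\mu\le\limsup_kN(f_k-\varphi;Z^k_s)+N(f-\varphi;Z_s)\le2\,\omega(\|f-\varphi\|).$$
The right side can be made arbitrarily small, which proves (11).

In particular, $b(r,Z_{s,r}(x))$ and $D(r,Z_{s,r}(x))$ are integrable in $r$ for a.e. $x$. Using (11) for $b$, along a subsequence for which $F_k\to0$ a.e., we obtain for a.e. $x$
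$$Z_{s,t}(x)=x+\int_s^tb(r,Z_{s,r}(x))\,dr\qquad\text{for all }t\in[0,T].$$
So $X$ is a forward flow and $\tilde X$ is a backward flow.

Using (11) for $D$, we obtain for every $t$
$$J^k_{s,t}\to J_{s,t}:=\exp\int_s^tD(r,Z_{s,r})\,dr\quad\text{in measure},$$
and $J_{s,t}>0$ a.e. Since $\Phi_\alpha(u)/u\to\infty$, (4) makes the sequence $(J^k_{s,t})_k$ uniformly integrable. Hence it converges in $L^1(\mu)$. By (4) and Fatou's lemma, $\int\Phi_\alpha(J_{s,t})\,d\mu<\infty$ for $0<\alpha<\exp(-|\int_s^t\beta|)$. The two exponentials in (ii) are $J_{t,s}$ and $J_{s,t}$, so (iii) will follow from (ii).

### Step 3. Inverse, densities, regularity and semigroup law

Fix $r,s,t\in[0,T]$ in any order. We claim that, for bounded continuous $\psi$ on $\mathbb R^n\times\mathbb R^n$,
$$\int\psi\big(y,Z_{t,r}(y)\big)\,d\mu(y)=\int\psi\big(Z_{s,t}(x),Z_{s,r}(x)\big)\,J_{s,t}(x)\,d\mu(x).\tag{12}$$
For $Z^k$ and $J^k$ this is (2). It passes to the limit because $Z^k\to Z$ a.e. and $J^k\to J$ in $L^1(\mu)$. Being an equality of two finite measures on $\mathbb R^{2n}$, (12) then holds for all bounded Borel $\psi$.

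Let $\psi$ be the indicator of $\{(y,z):z\ne Z_{t,r}(y)\}$. The left side of (12) vanishes and $J_{s,t}>0$ a.e., so
$$Z_{t,r}\circ Z_{s,t}=Z_{s,r}\quad\text{a.e.}$$
This contains both semigroup laws and, for $r=s$, property (i).

Next take $r=s$, and let $\psi$ depend only on its second variable. Then (12) reads
$$(Z_{t,s})_\#\mu=J_{s,t}\,\mu .$$
This is (ii). Regularity follows because $\mu$ and $dx$ have the same null sets.

### Step 4. Uniqueness

Let $X',\tilde X'$ be flows satisfying (i) and (ii). Fix $s$, and put $Y_t=X'(s,t,\cdot)$ for $t\in I=[s,T]$. By (ii) and then (i),
$$(Y_t)_\#\Big(e^{\int_s^tD(r,Y_r)\,dr}\mu\Big)=(Y_t)_\#\,\tilde X'(s,t,\cdot)_\#\,\mu=\mu .$$
So $Y$ satisfies (8) with $A=\int_s^T|D(r,Y_r)|\,dr$. This function is finite a.e. Indeed, by (i) and the absolute continuity of both image measures, the densities in (ii) lie in $(0,\infty)$ a.e., so the Lebesgue integrals in their exponents are finite.

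For a.e. $x$, both $Y_\cdot(x)$ and $Z_{s,\cdot}(x)$ solve the equation and equal $x$ at time $s$. Lemma 2, (9) for $Y$, and (10) for $Z_s$ give
$$\int\min\Big\{1,\sup_{t\in I}|Y_t-Z_{s,t}|\Big\}d\mu\le\mu\Big\{\sup_{t\in I}\big(|Y_t|+|Z_{s,t}|\big)>R\Big\}+\mu\{A>\lambda\}+e^\lambda\eta+\omega(\eta).$$
Let $\eta\to0$, and then $\lambda,R\to\infty$. The right side tends to $0$, since continuous curves on $I$ are bounded. Thus $X'(s,\cdot,x)=X(s,\cdot,x)$ on $[s,T]$ for a.e. $x$.

The same argument, with $Y_r=\tilde X'(r,t,\cdot)$ on $I=[0,t]$, identifies $\tilde X'$ with $\tilde X$. The Theorem is proved. ∎

## 6. Two complements

**Proposition 3.** *The Theorem remains true if* (H1) *is replaced by $\int_0^T\!\int|b|\,d\mu\,dt<\infty$.*

This allows fields with $|b|/(1+|x|)\in L^1(0,T;L^1)$, a growth class that [CJMO1] point out is not covered by their theorem. Hypothesis (H2) still refers to $\operatorname{div}_\mu b$. Without (H1), it is no longer equivalent to the same condition on $\operatorname{div}b$.

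*Proof.* Besides giving $\|b\|<\infty$, (H1) served only to exclude blow-up for $b_k$. We show that almost no trajectory blows up.

Fix $k$ and $s$. Let $U_t$ be the open set of points $x$ whose maximal trajectory $Z^k_{s,\cdot}(x)$ exists at time $t$. Let $t^*(x)$ be the right endpoint of its interval of existence. The map $Z^k_{s,t}$ is a diffeomorphism of $U_t$ onto its image, so
$$\int_{U_t}f(Z^k_{s,t})J^k_{s,t}\,d\mu\le\int f\,d\mu\qquad(f\ge0).$$
In the notation of Lemma 1, it follows that
$$\int\!\!\int_s^{t^*}\Big(\beta\,\Psi(u)+|b_k(t,Z^k_{s,t})|\Big)J^k_{s,t}\,dt\,d\mu\le17\int_0^T\beta+\|b\|<\infty .$$
So the inner integral is finite for a.e. $x$. For such $x$, (6) shows that $H$, and hence $a$, is bounded on $[s,t^*)$. Then $J^k_{s,t}\ge e^{-a}$ is bounded away from zero. The trajectory therefore has finite length and cannot blow up. The same holds backward in time.

Thus the set $\Omega^k_s$ of points whose trajectory exists on all of $[0,T]$ has full measure. The set $\{(s,x):x\in\Omega^k_s\}$ is relatively open, and $Z^k_{s,t}$ is a diffeomorphism of $\Omega^k_s$ onto $\Omega^k_t$. Redefine $Z^k_{s,t}(x)=x$ for $x\notin\Omega^k_s$. Then $Z^k$ is Borel and (2) holds, the first identity almost everywhere. Sections 3–5 apply unchanged. ∎

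**Proposition 4.** *The range in* (iii) *cannot be enlarged to $\alpha<\exp(-c\int_s^t\beta)$ for any $c<1$, even for bounded autonomous fields with compact support in $\mathbb R$.*

*Proof.* Use the coordinate $m=\int_0^x\gamma$, in which $\mu=dm$. For $b=V(m)/\gamma$, the equation becomes $m'=V(m)$, and $D=V'(m)$.

Write $l=\log(1/m)$ for $m>0$, and fix a small $m_0=e^{-l_0}$. Let $V(m)=-m\,l\log l$ on $(0,m_0]$. Continue $V$ to the right with slope $1$ until it reaches $0$, and let $V=0$ elsewhere. Then $b$ is absolutely continuous with compact support. On $(0,m_0)$ we have $|V'|=l\log l-\log l-1\le l\log l$, so
$$\int P(|D|)\,d\mu\le\int_{l_0}^\infty\exp\Big(-\frac{l\,\log\log l}{\log l+\log\log l}\Big)dl+(e-1)|V(m_0)| .$$
The right side is at most $1$ if $m_0$ is small enough. Hence $\beta\le1$.

On $(0,m_0)$ the equation is $l'=l\log l$. So for $t>0$ the map $X=X(0,t,\cdot)$ sends $l$ to $l^q$, where $q=e^t$. On this interval the density $K$ of $X_\#\mu$ satisfies
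$$K\circ X=\frac{e^{l^q-l}}{q\,l^{q-1}} .$$
For any $\lambda>0$ there is $l_1$ such that $\log(K\circ X/\lambda)\ge l^q/2$ for $l\ge l_1$. Therefore
$$\int\Phi_\alpha(K/\lambda)\,d\mu=\frac1\lambda\int\exp\Big(\big[\log^+(K\circ X/\lambda)\big]^\alpha\Big)d\mu\ge\frac1\lambda\int_{l_1}^\infty\exp\big(2^{-\alpha}l^{q\alpha}-l\big)\,dl .$$
This is infinite when $\alpha>e^{-t}$, so $K\notin L^{\Phi_\alpha}(\mu)$ for such $\alpha$. Since $\exp(-c\int_0^t\beta)>e^{-t}$ for $c<1$, the claim follows. ∎
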